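\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}

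\title[Anti-Canonical Non-Vanishing for Reductive Groups]{Anti-Canonical Non-Vanishing and Closed Orbits for Reductive Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a reductive group act on a projective log canonical pair $(X,D)$ with $-(K_X+D)$ semiample. We show that some multiple of $-(K_X+D)$ has a non-zero invariant section whenever the generic stabiliser is reductive. On a klt Fano variety this condition is equivalent to the anti-canonical polystability of the general point. We also extend Popov's criterion for closed orbits from semisimple groups to all reductive subgroups of $\SL(V)$. These results follow from an inequality for Hilbert--Mumford weights which requires no positivity.
\end{abstract}

\maketitle

\renewcommand{\thethm}{\Alph{thm}}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
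Let $(X,D)$ be a projective pair with an action of a linear algebraic group $G$. The multiples of $-(K_X+D)$ are canonically linearised. Assuming that this divisor is suitably positive, the \emph{equivariant non-vanishing problem} asks whether
\[
H^0\Big(X,\cO_X\big({-}m(K_X+D)\big)\Big)^G\neq 0
\]
for some $m\geq 1$. In the notation of M\"uller \cite{Mue}, this reads $\kappa(X,-(K_X+D))^G\geq 0$.

The problem grew out of the question of Lazi\'c--Matsumura--Peternell--Tsakanikas--Xie \cite{LMPTX} whether nef anti-log canonical divisors have effective multiples. Using the structure theorem of \cite{MW}, M\"uller reduced that question to the equivariant problem on the fibres of the MRC-fibration. He solved the latter for \emph{commutative} groups, when $(X,D)$ is sub-log canonical and $-(K_X+D)$ is semiample \cite[Theorem C]{Mue}. For tori acting on rationally connected manifolds, the recent preprint \cite{OAI} weakens semiampleness to the existence of a smooth semipositive metric. For non-commutative groups, M\"uller observed that the statement fails already on $\CP^1$, and we know of no general positive result.

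In this paper we show that for a reductive group the only source of failure is the unipotent radical of the stabiliser of a general point.

\begin{theorem}\label{thm:A}
\emph{(Equivariant Non-Vanishing for Reductive Groups)}

\noindent
Let $G$ be a reductive group and let $(X,D)$ be a projective sub-log canonical $G$-pair with $-(K_X+D)$ semiample. If the generic stabiliser is reductive, then
\[
\kappa\big(X,-(K_X+D)\big)^G\geq 0 .
\]
If in addition $(X,D)$ is sub-klt, then for general $x\in X$ we have
\[
\kappa\big(X,-(K_X+D)\big)^G=\kappa\big(X,-(K_X+D)\big)-\dim Gx .
\]
\end{theorem}

The hypothesis on the stabiliser is birational, and it holds for every generically free action. It is automatic for diagonalisable groups. A commutative linear algebraic group is the product of a diagonalisable and a unipotent group, and a unipotent group has a non-zero fixed vector in each non-zero module. Hence Theorem \ref{thm:A} contains \cite[Theorem C]{Mue}. It also provides sections of the relative pluri-anti-canonical bundles on fibre bundles with fibre $(X,D)$ and structure group $G$, over an arbitrary base.

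When $-(K_X+D)$ is ample we obtain an equivalence. To treat projective and affine varieties together, we only ask that $X$ be projective over an affine variety.

\begin{theorem}\label{thm:B}
Let $G$ be a reductive group and let $(X,D)$ be a sub-klt $G$-pair. Assume that $X$ is projective over an affine variety and that $-(K_X+D)$ is ample. Then the following are equivalent:
\begin{itemize}
\item[(1)] The generic stabiliser is reductive.
\item[(2)] The general point of $X$ is polystable with respect to $-(K_X+D)$.
\item[(3)] Every closed $G$-stable subset $N\subsetneq X$ lies in the zero locus of a non-zero invariant section of $-m(K_X+D)$, for some $m\geq 1$.
\end{itemize}
In particular, $X$ has stable points with respect to $-(K_X+D)$ if and only if the generic stabiliser is finite.
\end{theorem}

For an arbitrary $G$-variety, Reichstein--Vonessen \cite{RV} showed that (1) characterises the existence of \emph{some} affine birational model with closed general orbits. Theorem \ref{thm:B} says that on a Fano variety there is no need to search for a model or for a linearisation. If any ample linearisation makes the general point polystable, then the anti-canonical one does. The affine case is a statement in classical invariant theory:

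\begin{corollary}\label{cor:C}
Let $G$ be a reductive group.
\begin{itemize}
\item[(1)] Suppose that $G$ acts on an affine klt variety and preserves a nowhere vanishing pluricanonical form. Then the general orbit is closed if and only if the generic stabiliser is reductive. This applies to every reductive subgroup of $\SL(V)$ acting on $V$.
\item[(2)] The generic stabiliser of a $G$-module $V$ is reductive if and only if there are an integer $m\geq 1$ and a polynomial $f\neq 0$ with
\[
f(gv)=\det(g)^m f(v),\qquad g\in G,\ v\in V,
\]
such that all orbits in $\{f\neq 0\}$ are closed in this open set.
\end{itemize}
\end{corollary}

For \emph{semisimple} groups acting on factorial affine varieties, the equivalence in (1) is Popov's stability criterion \cite{Pop70}, see also \cite{Pop72}. That criterion fails for reductive groups, as the scaling action of $\C^\times$ on $\C$ shows. Corollary \ref{cor:C} restores it as soon as the action preserves a volume form. Two special cases of (2) are well known. If $V$ has a dense orbit, it is due to Sato--Kimura \cite[\S 4]{SK}. If $V$ is the space of representations of a quiver whose dimension vector is a Schur root, then by King's criterion \cite{King} it amounts to Schofield's theorem that the general representation is stable for the canonical weight \cite[Theorem 6.1]{Sch}.

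Theorem \ref{thm:A} also has a consequence which needs no assumption on stabilisers. Let $G$ be connected and fix a Borel subgroup $B$ with a maximal torus. For a parabolic subgroup $P\supseteq B$, write $2\rho_P$ for the sum of the roots in its unipotent radical. Let $P(X)\supseteq B$ be the common stabiliser of all $B$-stable prime divisors on $X$.

\begin{corollary}\label{cor:D}
Let $G$ be a connected reductive group and let $(X,D)$ be a projective sub-log canonical $G$-pair with $-(K_X+D)$ semiample. Then for some $m\geq 1$ the simple $G$-module of highest weight $2m\rho_{P(X)}$ occurs in $H^0(X,\cO_X(-m(K_X+D)))$.

If $(X,D)$ is sub-klt and $-(K_X+D)$ is ample, then $2\rho_{P(X)}$ lies in the relative interior of the moment polytope of $-(K_X+D)$.
\end{corollary}

For a torus this weight is zero, and the first assertion is again M\"uller's. For spherical Fano varieties the result is known from the explicit description of the anti-canonical divisor, see \cite{Bri97} and \cite{GH}.

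All of the above rests on the following inequality, in which neither properness nor positivity is assumed. If $\lambda$ is a one-parameter subgroup of $G$ and the limit $x_0=\lim_{t\to 0}\lambda(t)x$ exists in $X$, we denote by $\mu^{-(K_X+D)}(x,\lambda)$ the weight of $\lambda$ on the fibre of $-(K_X+D)$ at $x_0$.

\begin{theorem}\label{thm:E}
\emph{(The Weight Inequality)}

\noindent
Let $G$ be a reductive group and let $(X,D)$ be a sub-log canonical $G$-pair with reductive generic stabiliser. Then for all $x$ in a dense open subset of $X$, and for every one-parameter subgroup $\lambda$ such that $x_0=\lim_{t\to 0}\lambda(t)x$ exists, we have
\[
\mu^{-(K_X+D)}(x,\lambda)\geq 0 .
\]
If $(X,D)$ is sub-klt, then equality can only hold when $x_0\in Gx$.
\end{theorem}

Theorem \ref{thm:E} applies in particular when $-(K_X+D)$ is merely nef. Our passage from weights to sections uses semiampleness, however, so the present paper does not settle the non-vanishing problem in the nef case.

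\subsection{Overview of the proof of Theorem E}

The argument in \cite{Mue}, which is credited there to Wi\'sniewski for Fano manifolds, studies the moment polytope of a torus near its vertices. For a non-commutative group this is not enough, since a point has to be semistable for all maximal tori at once.

We work instead along a single arc $t\mapsto\lambda(t)x$ on a log resolution. The weight is the order of vanishing at $t=0$ of a tangent polyvector of top degree which is transported along this arc. We build this polyvector from two kinds of vectors. Those transverse to the orbit remain regular in the logarithmic tangent bundle, because $x$ is general and so the arc moves in a family. Those tangent to the orbit come from eigenvectors of $\lambda$ in the Lie algebra $\fg$, and they contribute the sum of their weights. Reductivity of the stabiliser lets us choose these eigenvectors so that the sum is non-negative. Finally, the boundary contributes a non-negative term by log canonicity.

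Pairing volume forms with fundamental vector fields is a familiar device. It underlies Knop's description of the canonical module of a ring of invariants \cite{Kno89}, which is the earlier work closest in spirit to the affine case.

\subsection{Conventions}

We work over $\C$. Varieties are irreducible and quasi-projective, and reductive groups may be disconnected. We say that the \emph{generic stabiliser is reductive} if $G_x$ is reductive for all $x$ in a dense open subset. We write $\fg$ and $\fg_x$ for the Lie algebras of $G$ and $G_x$.

Our terminology for pairs is that of \cite{Mue}. Thus $X$ is normal, the $\Q$-divisor $D$ need not be effective, and $K_X+D$ is $\Q$-Cartier. The pair is \emph{sub-log canonical}, respectively \emph{sub-klt}, if the boundary of its crepant pull-back to a log resolution has coefficients $\leq 1$, respectively $<1$. It is a \emph{$G$-pair} if $G$ acts algebraically on $X$ and $g^*D=D$ for all $g\in G$.

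We only consider integers $m$ for which $mD$ is integral and $m(K_X+D)$ is Cartier. We regard $\cO_X(m(K_X+D))$ as the sheaf of rational $m$-canonical forms $\omega$ with $\operatorname{div}(\omega)+mD\geq 0$. The action of $G$ on forms linearises this sheaf and its dual, and we always use these linearisations. If $X$ is projective, then $\kappa(X,-(K_X+D))^G$ is one less than the transcendence degree of the graded ring of invariant sections, or $-\infty$ if there is no non-zero invariant section of positive degree.

For a linearised line bundle $\sL$, the integer $\mu=\mu^{\sL}(x,\lambda)$ is defined by the rule that $\lambda(t)$ acts on the fibre $\sL|_{x_0}$ as $t^{\mu}$. It is additive in $\sL$, so it makes sense for $\Q$-line bundles. If $\sL$ is ample, we call $x$ \emph{polystable} if a positive power of $\sL$ has an invariant section $s$ with $s(x)\neq 0$ such that $Gx$ is closed in $X_s=\{s\neq 0\}$. A polystable point with finite stabiliser is \emph{stable}. We use these two notions only when $X$ is projective over an affine variety, in which case $X_s$ is affine.

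\renewcommand{\thethm}{\arabic{section}.\arabic{thm}}

\section{Reduction of Theorem A to the Weight Inequality}\label{sec:reduction}

\noindent
This section explains how to pass from weights to invariant sections. For ample bundles on projective varieties this is the numerical criterion of Hilbert and Mumford. We need it for semiample bundles and over an affine base, so we give the details. We rely on three classical facts.

\begin{theorem}\label{thm:classical}
Let $G$ be a reductive group acting on an affine variety $C$.
\begin{itemize}
\item[(1)] \emph{(\cite[Theorem 1.4]{Kem})} If a closed $G$-stable subset $N\subseteq C$ meets the closure of an orbit $Gc$, then there is a one-parameter subgroup $\lambda$ such that $\lim_{t\to 0}\lambda(t)c$ exists and lies in $N$.
\item[(2)] \emph{(\cite[Chapter 1, \S 2]{MFK})} The algebra $\cO(C)^G$ is finitely generated. Given two disjoint closed $G$-stable subsets of $C$, some invariant function equals $0$ on the first and $1$ on the second.
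\item[(3)] \emph{(Matsushima's criterion, \cite{Mat})} A homogeneous space $G/H$ is affine if and only if $H$ is reductive.
\end{itemize}
\end{theorem}

It is convenient to read weights as orders of vanishing.

\begin{lemma}\label{lem:order}
Let $\sL$ be a linearised line bundle on a $G$-variety $X$. Assume that $t\mapsto\lambda(t)x$ extends to a morphism $\gamma\colon\A^1\to X$, and let $0\neq\ell\in\sL|_x$. Then the rational section $t\mapsto\lambda(t)\ell$ of $\gamma^*\sL$ has order $\mu^{\sL}(x,\lambda)$ at $t=0$.
\end{lemma}

\begin{proof}
Let $r$ be the order. Then $\ell_0=\lim_{t\to 0}t^{-r}\lambda(t)\ell$ is a non-zero vector in $\sL|_{\gamma(0)}$, and for $u\in\C^\times$ we have
\[
\lambda(u)\ell_0=u^r\lim_{t\to 0}(ut)^{-r}\lambda(ut)\ell=u^r\ell_0 .\qedhere
\]
\end{proof}

\begin{notation}\label{not:cone}
Let $G$ be reductive, let $X$ be a $G$-variety which is projective over an affine variety $Y$, and let $\sL$ be a globally generated linearised line bundle on $X$. Let $\widehat X$ be the total space of $\sL^{-1}$ and put
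\[
R:=\cO(\widehat X)=\bigoplus_{j\geq 0}H^0\big(X,\sL^{\otimes j}\big),\qquad C:=\Spec R .
\]
A choice of $r$ sections generating $\sL$ embeds $\widehat X$ as a closed subvariety of $X\times\A^r$, so $\widehat X$ is proper over $Y\times\A^r$. By Stein factorisation, $R$ is finitely generated and the natural map $\pi\colon\widehat X\to C$ is proper and surjective. It is equivariant for $G\times\C^\times$, where $\C^\times$ scales the fibres of $\widehat X\to X$.

Let $C_0\subseteq C$ be the common zero locus of the homogeneous elements of positive degree. As $\sL$ is globally generated, $\pi^{-1}(C_0)$ is the zero section.
\end{notation}

\begin{proposition}\label{prop:reduction}
In the setting of Notation \ref{not:cone}, let $x\in X$, let $\hat x\in\widehat X$ be a non-zero vector over $x$, and put $c=\pi(\hat x)$. Assume that $\mu^{\sL}(x,\lambda)\geq 0$ whenever $x_0=\lim_{t\to 0}\lambda(t)x$ exists.
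\begin{itemize}
\item[(1)] Some positive power of $\sL$ has an invariant section which does not vanish at $x$.
\item[(2)] If moreover $\mu^{\sL}(x,\lambda)=0$ implies $x_0\in Gx$, then $Gc$ is closed in $C$.
\item[(3)] If in the situation of \emph{(2)} the group $G_x$ is reductive, then $\dim Gc=\dim Gx$.
\end{itemize}
\end{proposition}

\begin{proof}
All three assertions use the following observation.
\medskip

\emph{Claim:} If $c_0=\lim_{t\to 0}\lambda(t)c$ exists, then $x_0$ exists, $\mu^{\sL}(x,\lambda)=0$, and $c_0=\pi(\hat x_0)$ for a non-zero vector $\hat x_0$ over $x_0$.
\medskip

Since $\pi$ is proper, $\lambda(t)\hat x$ has a limit $\hat x_0\in\widehat X$, and so $x_0$ exists. By Lemma \ref{lem:order}, the section $\lambda(t)\hat x$ has order $-\mu^{\sL}(x,\lambda)$ at $t=0$. This order is non-negative because the limit exists, and it is non-positive by assumption. Hence it is zero and $\hat x_0\neq 0$, which proves the \emph{Claim}.

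(1) By the \emph{Claim} and Theorem \ref{thm:classical}(1), the closure of $Gc$ is disjoint from $C_0$. So there is $h\in R^G$ which vanishes on $C_0$ and satisfies $h(c)=1$. The homogeneous components of $h$ are invariant and the one of degree zero vanishes. One of the others is therefore non-zero at $x$.

(2) The boundary $N=\overline{Gc}\setminus Gc$ is closed and $G$-stable, and its orbits have dimension less than $\dim Gc$. If $N\neq\emptyset$, then Theorem \ref{thm:classical}(1) provides $\lambda$ with $c_0\in N$. By the \emph{Claim} and our assumption, $x_0=gx$ for some $g\in G$. Thus $\hat x_0=u\cdot g\hat x$ and $c_0=u\cdot gc$ for some $u\in\C^\times$. As scaling commutes with $G$, we get $\dim Gc_0=\dim Gc$, a contradiction.

(3) By (1), the group $G_x$ acts on $\sL|_x$ through a character of finite order. Hence its identity component $G_x^0$ fixes $\hat x$ and $c$.

Conversely, let $\lambda$ be a one-parameter subgroup of $G_c$. The \emph{Claim} applies to both $\lambda$ and $\lambda^{-1}$. It shows that $t\mapsto\lambda(t)x$ extends to a morphism $\CP^1\to X$ with image in $Gx$. This orbit is affine by Theorem \ref{thm:classical}(3), so $\lambda$ fixes $x$. Now $G_c$ is reductive, because $Gc$ is closed in $C$. Therefore $G_c^0$ is generated by its one-parameter subgroups, and we conclude that $G_c^0=G_x^0$.
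\end{proof}

\section{Anti-Canonical Weights at General Points}\label{sec:weights}

\noindent
We now establish the weight inequality for log smooth pairs.

\begin{theorem}\label{thm:logsmooth}
Theorem \ref{thm:E} holds if $G$ is connected, $X$ is smooth and the support of $D$ has simple normal crossings.
\end{theorem}

\begin{notation}
Until the end of the proof, $G$ is connected and reductive and $(X,D)$ is a log smooth sub-log canonical $G$-pair of dimension $n$. We write
\[
D=\sum_j d_jE_j,\qquad E=\sum_jE_j,\qquad \cT=T_X(-\log E),
\]
where the $E_j$ are the components of $D$ and $d_j\leq 1$. Each $E_j$ is $G$-stable, since $G$ is connected. Hence $\cT$ is a $G$-equivariant vector bundle with $\det\cT=\cO_X(-K_X-E)$, and the vector field $\xi_X$ induced by an element $\xi\in\fg$ is a global section of $\cT$.
\end{notation}

Our first task is to show that an arc $\lambda(t)x$ through a general point moves in all directions transverse to the orbit. It is essential that the meaning of `general' does not depend on $\lambda$.

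\begin{lemma}\label{lem:family}
There is a dense open $G$-stable subset $X^\circ\subseteq X\setminus E$ with the following property. If $x\in X^\circ$ and $\lim_{t\to 0}\lambda(t)x$ exists in $X$, then there is a smooth locally closed subvariety $S\subseteq X\setminus E$ through $x$ such that
\begin{itemize}
\item[(a)] the map $(t,y)\mapsto\lambda(t)y$ extends to a morphism $\Gamma\colon\A^1\times S\to X$, and
\item[(b)] $T_xS+T_x(Gx)=T_xX$.
\end{itemize}
\end{lemma}

\begin{proof}
By Sumihiro's theorem \cite{Sum} we may embed $X$ equivariantly as a locally closed subvariety of the space $\CP(V)$ of lines in a $G$-module $V$. Fix a maximal torus $T\subseteq G$. For a set $I$ of $T$-weights of $V$, let $V_I$ be the sum of the corresponding weight spaces. For two disjoint such sets $I,J$ consider the locally closed subset
\[
X_{I,J}:=\big\{[v+w]\in X\setminus E\ \big|\ 0\neq v\in V_I,\ w\in V_J,\ [v]\in X\big\}.
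\]
Partition each $X_{I,J}$ into finitely many smooth locally closed subvarieties, and let $\mathcal S$ be the finite collection of all the pieces.

For $S\in\mathcal S$, let $N_S$ be the closure of the set of critical values of the action map $G\times S\to X$. It is $G$-stable, and $N_S\neq X$ by generic smoothness. We put
\[
X^\circ:=X\setminus\Big(E\cup\bigcup_{S\in\mathcal S}N_S\Big).
\]

Let $x$ and $\lambda$ be as in the statement. Replacing them by $gx$ and $g\lambda g^{-1}$, we may assume that $\lambda$ takes values in $T$. Let $a$ be the least $\lambda$-weight which occurs in a vector representing $x$. Let $I$, respectively $J$, be the set of $T$-weights of $V$ whose pairing with $\lambda$ is equal to $a$, respectively greater than $a$. Since the limit of $\lambda(t)x$ lies in $X$, we have $x\in X_{I,J}$. Let $S$ be the piece of $X_{I,J}$ containing $x$. The formula
\[
\Gamma\big(t,[v+w]\big)=\big[v+t^{-a}\lambda(t)w\big]
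\]
defines a morphism $\A^1\times S\to\CP(V)$ with image in $X$, which gives (a). Since $x\notin N_S$, the differential of $G\times S\to X$ at $(1,x)$ is surjective, which gives (b).
\end{proof}

\begin{lemma}\label{lem:regular}
In the situation of Lemma \ref{lem:family}, put $\gamma(t)=\Gamma(t,x)$. For every $v\in T_xS$, the rational section $t\mapsto\lambda(t)_*v$ of $\gamma^*\cT$ is regular at $t=0$.
\end{lemma}

\begin{proof}
Choose local coordinates $z_1,\dots,z_n$ at $\gamma(0)$ in which $E=\{z_1\cdots z_r=0\}$. The dual of $\cT$ is generated near $\gamma(0)$ by the forms $dz_i/z_i$ with $i\leq r$ and $dz_i$ with $i>r$. We have to check that their values on $\lambda(t)_*v=d\Gamma_{(t,x)}(0,v)$ are regular functions of $t$. For the forms $dz_i$ this holds because $\Gamma$ is a morphism.

Let $i\leq r$. As $E$ is $G$-stable and disjoint from $S$, the function $z_i\circ\Gamma$ can only vanish along the smooth divisor $\{0\}\times S$. Near $(0,x)$ it is therefore of the form $t^{e}u$ with $e\geq 0$ and $u$ a unit. The value of $dz_i/z_i$ on $\lambda(t)_*v$ is then $du_{(t,x)}(0,v)/u(t,x)$, which is regular at $t=0$.
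\end{proof}

The next proposition is the central computation. It makes no assumption on the stabiliser.

\begin{proposition}\label{prop:formula}
Let $x\in X^\circ$ and assume that $x_0=\lim_{t\to 0}\lambda(t)x$ exists. Let $\xi_1,\dots,\xi_k\in\fg$ be elements whose classes form a basis of $\fg/\fg_x$ and which satisfy $\Ad(\lambda(t))\xi_i=t^{a_i}\xi_i$. Then
\[
\mu^{-(K_X+D)}(x,\lambda)\geq a_1+\dots+a_k .
\]
If $(X,D)$ is sub-klt and equality holds, then $x_0\in Gx$.
\end{proposition}

\begin{proof}
Let $S$ and $\gamma$ be as above. The vectors $\xi_{i,X}(x)$ form a basis of $T_x(Gx)$. By Lemma \ref{lem:family}(b) we can complete them to a basis of $T_xX=\cT|_x$ by vectors $v_1,\dots,v_{n-k}\in T_xS$. Put
\[
\tau:=\xi_{1,X}(x)\wedge\dots\wedge\xi_{k,X}(x)\wedge v_1\wedge\dots\wedge v_{n-k}\in\det\cT|_x .
\]
For $g\in G$ and $\xi\in\fg$ one has $g_*(\xi_X(x))=(\Ad(g)\xi)_X(gx)$. Consequently,
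\[
\lambda(t)_*\tau=t^{a_1+\dots+a_k}\,\sigma(t),
\]
where
\[
\sigma(t):=\xi_{1,X}(\gamma(t))\wedge\dots\wedge\xi_{k,X}(\gamma(t))\wedge\lambda(t)_*v_1\wedge\dots\wedge\lambda(t)_*v_{n-k}.
\]
The first $k$ factors are regular sections of $\gamma^*\cT$, and so are the others by Lemma \ref{lem:regular}. Hence $\sigma$ is a regular section of $\gamma^*\det\cT$, and Lemma \ref{lem:order} gives
\[
\mu^{-(K_X+E)}(x,\lambda)=a_1+\dots+a_k+\ord_0\sigma,\qquad \ord_0\sigma\geq 0 .
\]

The canonical section of $\cO_X(E_j)$ is invariant and does not vanish at $x$. By Lemma \ref{lem:order} again, $\mu^{\cO_X(E_j)}(x,\lambda)$ equals the multiplicity $e_j\geq 0$ of $\gamma^*E_j$ at $t=0$. The identity
\[
-(K_X+D)=-(K_X+E)+\sum_j(1-d_j)E_j
\]
respects the linearisations, since all of them are induced by the action on rational functions and forms. We arrive at
\begin{equation}\label{eq:formula}
\mu^{-(K_X+D)}(x,\lambda)=\sum_{i=1}^k a_i+\ord_0\sigma+\sum_j(1-d_j)e_j .
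\end{equation}
As $d_j\leq 1$, this proves the inequality.

Suppose now that $d_j<1$ for all $j$ and that equality holds. By \eqref{eq:formula}, all $e_j$ vanish and $\sigma(0)\neq 0$. The first condition means that $x_0\notin E$, so that $\cT|_{x_0}=T_{x_0}X$. The second then shows that the vectors $\xi_{i,X}(x_0)\in T_{x_0}X$ are linearly independent. Thus $\dim Gx_0\geq k=\dim Gx$. Since $x_0$ lies in the closure of $Gx$, it must lie in $Gx$.
\end{proof}

It remains to choose the $\xi_i$ well. This is the only step in the proof which uses the reductivity of the stabiliser. The following lemma is a form of the standard fact that a reductive subalgebra is a semistable point of the Grassmannian of $\fg$.

\begin{lemma}\label{lem:complement}
Let $H\subseteq G$ be a reductive subgroup with Lie algebra $\fh$, and let $\lambda$ be any one-parameter subgroup of $G$. Then there are eigenvectors $\xi_1,\dots,\xi_k\in\fg$ of $\Ad\circ\lambda$ whose classes form a basis of $\fg/\fh$ and whose weights have non-negative sum.
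\end{lemma}

\begin{proof}
We may assume that $k=\dim\fg/\fh$ is positive. Fix a faithful representation of $G$ and consider the invariant symmetric form $\beta(\xi,\xi')=\tr(\xi\xi')$ on $\fg$. It is negative definite on the Lie algebra of any compact subgroup. Since $\fg$ and $\fh$ are complexifications of such Lie algebras, $\beta$ is non-degenerate on both of them, and hence also on $\fh^\perp$.

The form $\beta$ induces a non-degenerate invariant form on $W=\bigwedge^k\fg$, for which we keep the same name. Let $\eta\in W$ be the wedge product of a basis of $\fh^\perp$. Then $\beta(\eta,\eta)\neq 0$. Moreover, $\beta(\eta,\xi_1\wedge\dots\wedge\xi_k)\neq 0$ if and only if the classes of $\xi_1,\dots,\xi_k$ form a basis of $\fg/\fh$.

Decompose $W=\bigoplus_aW_a$ according to the weights of $\lambda$. The subspace $W_{\geq 0}$ is spanned by wedge products of eigenvectors whose weights have non-negative sum. If the lemma were false, then $\eta$ would be orthogonal to $W_{\geq 0}$. By invariance, $\beta$ pairs $W_a$ perfectly with $W_{-a}$ and trivially with all other summands, so the orthogonal of $W_{\geq 0}$ is $W_{>0}$. We would obtain $\eta\in W_{>0}$ and therefore $\beta(\eta,\eta)=0$, a contradiction.
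\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:logsmooth})]
Let $x\in X^\circ$ have reductive stabiliser, and let $\lambda$ be such that $x_0$ exists. Apply Lemma \ref{lem:complement} to $H=G_x$ and insert the resulting vectors into Proposition \ref{prop:formula}. This gives
\[
\mu^{-(K_X+D)}(x,\lambda)\geq a_1+\dots+a_k\geq 0 .
\]
If the left-hand side is zero, then equality holds in Proposition \ref{prop:formula}. In the sub-klt case it follows that $x_0\in Gx$.
\end{proof}

We close the section with examples showing that the hypotheses on the stabiliser, the group, the singularities and the linearisation cannot be omitted.

\begin{example}
\emph{The stabiliser.} Let $G=\SL_2(\C)$ act on $\C^2\subseteq\CP^2$ and on the blow-up $X$ of $\CP^2$ at the origin. Both surfaces are Fano, and they have a dense orbit whose stabiliser is the additive group. Every invariant rational section of $-mK$ is a constant multiple of $(\partial_{z_1}\wedge\partial_{z_2})^{\otimes m}$. This section is regular on $\CP^2$, but it has a pole along the exceptional curve of $X$. Thus
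\[
\kappa(\CP^2,-K_{\CP^2})^G=0,\qquad \kappa(X,-K_X)^G=-\infty .
\]
For a non-reductive generic stabiliser, non-vanishing can therefore fail, and it is no longer determined by the birational class of the action.
\end{example}

\begin{example}
\emph{The group.} Let $G$ be the solvable group of affine transformations
\[
(z_1,z_2)\longmapsto(tz_1,\ t^{-2}z_2+b),\qquad t\in\C^\times,\ b\in\C,
\]
acting on $\CP^2$. It acts simply transitively on $\{z_1\neq 0\}\subseteq\C^2$ and preserves $z_1^{-1}\partial_{z_1}\wedge\partial_{z_2}$. This section has a pole, so $\kappa(\CP^2,-K_{\CP^2})^G=-\infty$, although the generic stabiliser is trivial.
\end{example}

\begin{example}
\emph{The singularities.} As observed in \cite{Mue}, the $\C^\times$-pair $(\CP^1,a\cdot\{0\})$ with $1<a<2$ has no invariant sections, so the first part of Theorem \ref{thm:A} needs log canonicity. The second part fails for the log canonical pair $(\CP^1,\{0\}+\{\infty\})$. For an affine example, let $X\subseteq\C^3$ be the cone over a smooth plane cubic, which is log canonical. Scaling preserves the residue form on $X$ and has trivial generic stabiliser, yet the vertex is the only closed orbit.
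\end{example}

\begin{example}
\emph{The linearisation.} The diagonal action of $\SL_2(\C)$ on $(\CP^1)^3$ has finite generic stabiliser. By the Clebsch--Gordan rule, no positive power of the ample bundle $\cO(3,1,1)$ has a non-zero invariant section.
\end{example}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem E}

One-parameter subgroups lie in the identity component, so we may assume that $G$ is connected. Choose a projective $G$-equivariant log resolution $f\colon X'\to X$ of $(X,D)$, see \cite[Proposition 3.9.1]{Kol}, and let $(X',D')$ be the crepant pull-back. This is a log smooth $G$-pair, which is sub-log canonical, and sub-klt if $(X,D)$ is so. We have
\[
f^*\cO_X\big(m(K_X+D)\big)=\cO_{X'}\big(m(K_{X'}+D')\big)
\]
as subsheaves of the sheaf of rational $m$-canonical forms. In particular the two linearisations agree.

The map $f$ is an isomorphism over a dense open $G$-stable subset, so the generic stabiliser on $X'$ is reductive. Let $x$ be a point of this subset whose preimage $x'$ lies in the open set provided by Theorem \ref{thm:logsmooth}. If $x_0=\lim_{t\to 0}\lambda(t)x$ exists, then $x_0'=\lim_{t\to 0}\lambda(t)x'$ exists because $f$ is proper, and $f(x_0')=x_0$. Therefore
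\[
\mu^{-(K_X+D)}(x,\lambda)=\mu^{-(K_{X'}+D')}(x',\lambda)\geq 0 .
\]
In the sub-klt case, equality gives $x_0'\in Gx'$ and hence $x_0\in Gx$.\hfill$\square$

\subsection{Proof of Theorem A}

Choose $m\geq 1$ such that $\sL=\cO_X(-m(K_X+D))$ is globally generated, and use Notation \ref{not:cone}. By Theorem \ref{thm:E}, Proposition \ref{prop:reduction}(1) applies to a general point of $X$. This proves that $\kappa(X,-(K_X+D))^G\geq 0$.

Now let $(X,D)$ be sub-klt and let $k$ be the dimension of a general orbit in $X$. Then Proposition \ref{prop:reduction}(2) and (3) apply to all $\hat x$ in a dense open subset of $\widehat X$. As $\pi$ is surjective, the general orbit in $C$ is closed and has dimension $k$.

Let $N\subsetneq C$ be the closed set of points whose orbits have dimension less than $k$. By Theorem \ref{thm:classical}(2), there is $h\in R^G$ which vanishes on $N$ and equals $1$ on some general orbit. All orbits in $C_h=\{h\neq 0\}$ have dimension $k$. They are therefore closed in $C_h$, and by Theorem \ref{thm:classical}(2) they are the non-empty fibres of the dominant morphism $C_h\to\Spec(R^G)_h$. It follows that $\dim R^G=\dim R-k$. Subtracting one from both sides gives the asserted formula.\hfill$\square$

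\subsection{Proof of Theorem B}

$(1)\Rightarrow(3)$: Choose $\sL=\cO_X(-m(K_X+D))$ globally generated, and use Notation \ref{not:cone}. Let $\widehat N\subseteq\widehat X$ be the union of the zero section and the preimage of $N$. Then $\pi(\widehat N)$ is closed, stable under $G\times\C^\times$, and contains $C_0$.

Take a general point $x\notin N$, a non-zero vector $\hat x$ over it, and $c=\pi(\hat x)$. As $\sL$ is ample, some section of a positive power of $\sL$ vanishes on $N$ but not at $x$. Hence $c\notin\pi(\widehat N)$. The orbit $Gc$ is closed by Theorem \ref{thm:E} and Proposition \ref{prop:reduction}(2). So there is $h\in R^G$ which vanishes on $\pi(\widehat N)$ and satisfies $h(c)=1$. The homogeneous components of $h$ are invariant and vanish on $\pi(\widehat N)$. In particular the component of degree zero is zero, and any non-zero component is a section as required.

$(3)\Rightarrow(2)$: Apply (3) to the set $N$ of points whose orbits do not have maximal dimension. We obtain an invariant section $s\neq 0$ such that all orbits in $X_s$ have the same dimension. They are then all closed in $X_s$, so every point of $X_s$ is polystable.

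$(2)\Rightarrow(1)$: A polystable orbit is closed in an affine variety $X_s$. Its stabiliser is reductive by Theorem \ref{thm:classical}(3).

The final assertion follows, since finite groups are reductive and the dimension of $G_x$ is upper semicontinuous in $x$.\hfill$\square$

\subsection{Proof of Corollary C}

In both parts, the closedness of orbits implies the reductivity of the generic stabiliser by Theorem \ref{thm:classical}(3). Assume conversely that the generic stabiliser is reductive. Let $X$ be the given affine klt variety in (1), and let $X=V$ in (2). Every line bundle on $X$ is ample, so Theorem \ref{thm:B} applies to $(X,0)$. As in the proof of $(3)\Rightarrow(2)$ above, there is an invariant section $s\neq 0$ of some $-mK_X$, $m\geq 1$, such that all orbits in $X_s$ are closed in $X_s$.

(1) Let $\omega$ be a nowhere vanishing invariant section of $rK_X$, where $r\geq 1$. Then $f=s^r\omega^m$ is an invariant regular function with $X_f=X_s$. It is constant on the closure of each orbit. Hence the closure in $X$ of an orbit in $X_f$ is contained in $X_f$, and so this orbit is closed in $X$.

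(2) In linear coordinates on $V$, write $s=f\cdot(\partial_{z_1}\wedge\dots\wedge\partial_{z_n})^{\otimes m}$. The invariance of $s$ is the equation $f(gv)=\det(g)^mf(v)$, and $X_s=\{f\neq 0\}$.\hfill$\square$

\subsection{Proof of Corollary D}

Write $P=P(X)$. We use the local structure theorem of Brion--Luna--Vust \cite{BLV} in the form given by Knop \cite[\S 2]{Kno94}. It provides a Levi subgroup $M\subseteq P$ and a locally closed $M$-stable subvariety $Z\subseteq X$ such that $P\times^MZ\to X$ is an open embedding and the derived group $[M,M]$ acts trivially on $Z$. For general $x\in X$, the stabiliser $P_x$ is thus conjugate to a closed subgroup lying between $[M,M]$ and $M$. In particular it is reductive.

Consider the $G$-pair
\[
(X',D'):=\big(X\times G/P,\ D\times G/P\big).
\]
It is projective and sub-log canonical, and $-(K_{X'}+D')$ is semiample because $G/P$ is Fano. The stabiliser of $(gx,gP)$ is $gP_xg^{-1}$, so the generic stabiliser on $X'$ is reductive. By Theorem \ref{thm:A}, some $-m(K_{X'}+D')$ has a non-zero invariant section.

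Such a section is determined by its restriction to $X\times\{eP\}$. The group $P$ acts on the fibre of $-K_{G/P}$ at $eP$ with weight $-2\rho_P$. The restriction is therefore a $P$-eigenvector of weight $2m\rho_P$ in $H^0(X,\cO_X(-m(K_X+D)))$. It generates a simple module of this highest weight, which proves the first assertion.

Now assume that $(X,D)$ is sub-klt and that $-(K_X+D)$ is ample. The same then holds for $(X',D')$. The moment polytope $\Pi$ is the rational polytope whose rational points are the quotients $\chi/l$, where $l\geq 1$ and $\chi$ is the weight of a $B$-eigenvector
\[
s\in H^0\Big(X,\cO_X\big({-}l(K_X+D)\big)\Big),
\]
see \cite{Bri87}. Choose $s$ such that $\chi/l$ lies in the relative interior of $\Pi$. The zero divisor of $s$ is $B$-stable, hence $P$-stable. Therefore $N=G\cdot(\{s=0\}\times\{eP\})$ is a proper closed subset of $X'$.

Applying Theorem \ref{thm:B}(3) to $N$ and restricting as before, we obtain a $P$-eigenvector $s'$ of some degree $m$ and of weight $2m\rho_P$ which vanishes on $\{s=0\}$. After replacing $s'$ by a power, we may assume that $m>l$ and that $s'/s$ is a regular section. It is a $B$-eigenvector of degree $m-l$ and weight $2m\rho_P-\chi$. The identity
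\[
2\rho_P=\frac{l}{m}\cdot\frac{\chi}{l}+\frac{m-l}{m}\cdot\frac{2m\rho_P-\chi}{m-l}
\]
expresses $2\rho_P$ as a convex combination, with positive coefficients, of a relative interior point of $\Pi$ and a point of $\Pi$. Hence $2\rho_P$ lies in the relative interior of $\Pi$.\hfill$\square$

\end{document}
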